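\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the aspirality criterion for subsurfaces in $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yi Liu proved that a closed essential surface in a closed orientable aspherical $3$-manifold is virtually embedded, and is virtually a leaf of a taut foliation, exactly when its almost fiber part is aspiral. We give a short proof. One construction makes the surface both embedded and norm minimizing. An elementary ping-pong argument replaces the combination theorem for relatively quasiconvex subgroups, and the separability of embedded surfaces is not needed.
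\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem of lifting an immersed surface to an embedded one in a finite cover of a $3$-manifold. Throughout, $M$ is a closed, connected, orientable, aspherical $3$-manifold. The surface $S$ is closed, connected, possibly nonorientable, and \emph{essentially immersed} in $M$: it is not a sphere, and the immersion is $\pi_1$-injective. We say that $S$ has a property \emph{virtually} if $S$ itself lifts to some finite cover of $M$ where, after a homotopy, it has that property. A codimension-one foliation is \emph{taut} if each leaf meets a closed transversal.

Rubinstein and Wang \cite{RW} found an obstruction to virtual embedding for horizontal surfaces in graph manifolds. Liu \cite{Liu} extended it to all $M$ and $S$. The JSJ tori cut $S$ into subsurfaces, and those which are virtual fibers of their pieces make up the \emph{almost fiber part} $\Phi(S)$. The obstruction is the \emph{spirality character} $s\colon H_1(\Phi(S);\Z)\to\Q^\times$, whose definition is recalled in Section \ref{Sec-spirality}. One calls $S$ \emph{aspiral} in the almost fiber part if all values of $s$ are $\pm1$.

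We give a new proof of the main result of \cite{Liu}:

\begin{theorem}[Liu]\label{main}
For a closed essentially immersed surface $S$ in a closed orientable aspherical $3$-manifold $M$, these conditions are equivalent:
\begin{enumerate}
\item the almost fiber part of $S$ is aspiral;
\item $S$ is virtually embedded;
\item $S$ is virtually a leaf of a taut foliation.
\end{enumerate}
\end{theorem}

The original proof has two rounds. The first attaches mapping tori and tori to $S$, and embeds a finite cover of the resulting complex with the help of a combination theorem \cite[Theorem 4.1]{PW}. It returns to $S$ through the theorem of Przytycki and Wise that embedded surfaces are separable \cite[Theorem 1.1]{PW}. The second round repeats the construction, with virtual retractions onto parts of the complex and a separability theorem for semicovers, to obtain (3). Sun \cite{Sun} has since characterized the separable finitely generated subgroups of $3$-manifold groups, which gives another proof of $(1)\Leftrightarrow(2)$. He builds a semicover directly, by an analysis of the possible types of pieces, and completes it using \cite[Lemma 6.2]{Liu}. We know of no other proofs.

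We prove $(1)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$, with a single construction. Three things make the argument short.
\begin{itemize}
\item Aspirality says that certain homomorphisms to $\Q$ can be scaled to agree on the JSJ tori (Proposition \ref{criterion}). This is all we need to know about $s$, so partial dilatations and principal bundles do not appear.
\item Outside the almost fiber part, we have to prescribe covers of the boundary tori independently. One ping-pong lemma does this for hyperbolic and Seifert fibered pieces together (Lemma \ref{pingpong}). We never need to know that the group it produces is an amalgam, or quasiconvex, or a virtual retract.
\item If an elevation of a map is an embedding in a regular cover, then the map itself lifts to an embedding in a quotient of that cover (Lemma \ref{descent}). This remark and a matching argument take the place of both separability theorems above.
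\end{itemize}
The deep inputs that remain are also inputs to \cite{Liu}. They are the theorems of Agol and Wise on a single hyperbolic piece, and Gabai's theorem on taut foliations. No result of \cite{Liu} or \cite{Sun} is assumed.

Several ideas are borrowed. The plan of assembling a semicover and completing it comes from \cite{PW,Liu,Sun}. The count that proves $(2)\Rightarrow(1)$ goes back to \cite{RW}. Checking norm minimality piece by piece, through fibers and retracts, is from \cite[Section 6]{Liu}, and so is the regluing that handles one-sided surfaces. The ping-pong is of Klein--Maskit type \cite{Mas}, and is driven by a horoball inequality of the kind now associated with Behrstock \cite{Beh}. The matching argument is Stallings' proof of Hall's theorem \cite{Sta}, the treatment of tori follows Long and Niblo \cite{LN}, and we regard Lemma \ref{descent} as folklore.

Section \ref{Sec-prelim} fixes notation and states the results we quote. Section \ref{Sec-spirality} reformulates aspirality and shows that it is necessary. Section \ref{Sec-local} constructs covers of the pieces. Section \ref{Sec-taut} assembles them and proves Theorem \ref{main}. Section \ref{Sec-conclusions} contains a closing remark.

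\section{Preliminaries}\label{Sec-prelim}

In this section, we recall how the JSJ tori decompose a surface, and we list the theorems to be used. A general reference is \cite{AFW}.

\subsection{The induced decomposition}\label{Subsec-induced}

A \emph{piece} of a cover of $M$ is a component of that cover cut along the preimage of the JSJ tori. The pieces of $M$ are hyperbolic or Seifert fibered. In the universal cover, the preimage of the tori consists of the \emph{JSJ planes}, which are dual to the \emph{JSJ tree}. An \emph{elevation} of a map $N\to M$ to a cover $M'$ is a component of $N\times_M M'$, with its map to $M'$.

Put $H=\pi_1S$, and let $M_H$ be the corresponding cover. It has a compact core which is an interval bundle over $S$ \cite{Sc73}, \cite[Theorem 10.6]{Hem}. After a homotopy, we may therefore regard $S$ as an embedded surface in $M_H$.

If $\chi(S)=0$, then $S$ can be homotoped off the JSJ tori, by the enclosing property of the decomposition. In that case $S$ is aspiral by definition. For the rest of this subsection assume $\chi(S)<0$.

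Suppose that $S$ is embedded in some cover of $M$. We call it \emph{normal} if it meets the preimage of the JSJ tori transversely in essential circles, and a lift $\tilde S$ to the universal cover meets each JSJ plane in at most one line. The following is standard.

\begin{lemma}\label{normal}
An embedding of $S$ in a cover of $M$ can be isotoped to be normal.
\end{lemma}

\begin{proof}
Minimize the number of circles of intersection. They are then essential, by the innermost disk argument. If $\tilde S$ meets a plane twice, the map from the dual tree of $\tilde S$ to the JSJ tree folds two adjacent edges. So some component $E$ of $S$ cut along the circles has a lift with two boundary lines on one plane. The stabilizers of these lines lie in the intersection of $H$ with a torus group, which is cyclic. Hence $E$ is an annulus or a M\"obius band.

The core of a M\"obius band would act on the plane as a deck transformation of a torus that exchanges two disjoint periodic lines, which is impossible. So $E$ is an annulus homotopic into the boundary of its piece, and it is boundary parallel \cite[Lemma 5.3]{Wal}. Pushing it across removes circles, a contradiction.
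\end{proof}

The circles cut a normal surface into the \emph{JSJ subsurfaces} $S_v$, which meet along the \emph{JSJ curves} $c_e$. Here $v$ and $e$ are the vertices and edges of the dual graph. The dual tree of $\tilde S$ is the minimal $H$-invariant subtree of the JSJ tree, so this decomposition depends only on $H$. Write $J_v$ and $T_e$ for the piece and the torus of $M$ that carry $S_v$ and $c_e$, and put $H_v=\pi_1S_v\le G_v=\pi_1J_v$.

When $S$ is normal in $M_H$, the curves $c_e$ are cores of distinct cylinders $C_e$ covering the tori $T_e$. The $S_v$ lie in distinct pieces $X_v$ of $M_H$, with $\pi_1X_v=H_v$. The deck group of $C_e\to T_e$ is
\[
A_e=\pi_1T_e/\langle c_e\rangle ,
\]
an abelian group of rank one.

Call $v$ \emph{fibered} if $S_v$ is a virtual fiber. This means that a finite cover of $S_v$ lifts, up to homotopy of pairs, to a fiber of a finite cover of $J_v$ that fibers over the circle. The almost fiber part $\Phi(S)$ is the union of these $S_v$. By the covering theorem and the classification of essential surfaces in Seifert fibered spaces (see \cite{Can,AFW}), an orientable $S_v$ is of one of three types:
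\begin{enumerate}
\item[(a)] $v$ is fibered, and $S_v$ itself lifts to a fiber up to homotopy of pairs;
\item[(b)] $J_v$ is hyperbolic, $H_v$ is geometrically finite, and $\chi(S_v)<0$;
\item[(c)] $J_v$ is Seifert fibered over a hyperbolic orbifold, and $S_v$ is a vertical annulus.
\end{enumerate}
In case (a), $X_v\cong S_v\times\R$ is the infinite cyclic cover of that bundle. By a \emph{translation} of $X_v$ we mean a nontrivial deck transformation of this cyclic cover which preserves every boundary component.

\subsection{Quoted results}

For a compact oriented surface $F$, let $\chi_-(F)$ be the sum of $\max\{0,-\chi\}$ over its components. A properly embedded surface is \emph{norm minimizing} if it minimizes $\chi_-$ among the embedded representatives of its relative homology class.

\begin{enumerate}
\item[(A)] Every finitely generated subgroup of the fundamental group of a piece of $M$ is separable \cite{Sc78,Wise,Agol}. If $L$ is separable in $\pi_1X$, then each compact subset of the cover $X_L$ embeds in some finite cover intermediate between $X_L$ and $X$ \cite[Lemma 1.4]{Sc78}.
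\item[(B)] A geometrically finite subgroup of the fundamental group of a finite-volume hyperbolic $3$-manifold is a retract of a finite-index subgroup \cite{Wise,Agol,CDW}. If $p$ is one of its parabolic fixed points, the stabilizer of $p$ acts cocompactly on the limit set minus $p$ \cite{Bow}.
\item[(C)] For each piece $J$ of $M$, the group $\pi_1J$ is separable in $\pi_1M$. Every finite-index subgroup of $\pi_1J$ contains $\Gamma\cap\pi_1J$ for some finite-index normal subgroup $\Gamma$ of $\pi_1M$ \cite[Theorem A]{WZ}.
\item[(D)] A fiber of a fibration over the circle is norm minimizing \cite{Th}. In a closed oriented irreducible $3$-manifold, a connected incompressible norm minimizing surface with nonzero homology class is a leaf of a co-oriented taut foliation \cite[Theorem 5.5]{Ga}.
\end{enumerate}
As in \cite{Ga}, foliations are only required to be continuous in the transverse direction.

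\section{The spirality character}\label{Sec-spirality}

In this section, we restate aspirality as a matching condition and verify it for embedded surfaces. Assume $\chi(S)<0$.

We first recall the definition \cite[Section 4]{Liu}. For each fibered $v$, choose a finite cover of $J_v$ which is the mapping torus of a boundary-fixing automorphism of an orientable finite cover $S_v'$ of $S_v$. For each end $\delta$ at $v$ of an edge $e$, choose a curve $c'_\delta\subset\partial S'_v$ over the corresponding boundary curve of $S_v$. Let $T'_\delta$ be the boundary torus containing $c'_\delta$, and set
\[
h_\delta=[T'_\delta:T_e]\,/\,[c'_\delta:c_e],
\]
a ratio of covering degrees. If a loop $\alpha$ in $\Phi(S)$ crosses the directed edges $e_1,\dots,e_r$, then
\begin{equation}\label{spirality}
s(\alpha)=\pm\prod_{i=1}^r\frac{h_{\mathrm{ini}(e_i)}}{h_{\mathrm{ter}(e_i)}} ,
\end{equation}
where the sign is the value on $\alpha$ of the orientation character of $S$.

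\subsection{Heights}

An end $\delta$ at $v$ of an edge $e$ determines a peripheral subgroup $P_\delta\cong\pi_1T_e$ of $G_v$, up to conjugation by $H_v$.

\begin{definition}
A \emph{height} at a fibered vertex $v$ is a nonzero homomorphism $\varphi$ from a finite-index subgroup of $G_v$ to $\Q$, whose kernel is commensurable with $H_v$. Its restriction to a finite-index subgroup of $P_\delta$ extends uniquely to a homomorphism $\pi_1T_e\to\Q$. We write $|\varphi|_\delta$ for the absolute value of this extension. A choice of heights $\varphi_v$, one for each fibered vertex, is \emph{matched} if
\[
|\varphi_v|_\delta=|\varphi_w|_{\bar\delta}
\]
whenever $\delta$ and $\bar\delta$ are the two ends of an edge joining fibered vertices $v$ and $w$.
\end{definition}

\begin{proposition}\label{criterion}
The number \eqref{spirality} does not depend on the choices made. The surface $S$ is aspiral if and only if matched heights exist. If $S$ is aspiral, so is every finite cover of $S$.
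\end{proposition}

\begin{proof}
Restrict two heights at $v$ to their common domain. Their kernels are commensurable, hence equal because $\Q$ is torsion free. The quotient by this kernel is cyclic, so the two heights are proportional. In particular, conjugation by an element $h\in H_v$ multiplies a height by a constant. The constant is $\pm1$, because a power of $h$ lies in the domain. Thus $|\varphi|_\delta$ does not depend on the choice of $P_\delta$.

The fibration of the chosen mapping torus defines a height $\psi_v$. On $T'_\delta$ it is the intersection number with $c'_\delta$. Let $\iota_e$ denote the intersection number with $c_e$ in $T_e$. Intersection numbers in $T_e$ are $[T'_\delta:T_e]$ times those in $T'_\delta$, so
\[
|\psi_v|_\delta=|\iota_e|/h_\delta .
\]
A change of choices therefore multiplies all the $h_\delta$ at $v$ by one factor, and this factor cancels in \eqref{spirality}.

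Heights $\lambda_v\psi_v$ are matched exactly when $|\lambda_v|/h_\delta=|\lambda_w|/h_{\bar\delta}$ along each edge. Such $\lambda_v$ exist exactly when the product in \eqref{spirality} is $1$ for every cycle. Finally, matched heights for $S$ also serve as matched heights for any finite cover of $S$.
\end{proof}

\subsection{Embedded surfaces}

\begin{proposition}\label{necessity}
If $S$ is virtually embedded, then it is aspiral.
\end{proposition}

\begin{proof}
Let $S$ be embedded and normal in a finite cover $M'$. We may assume that there are JSJ curves. Fix a fibered vertex $v$, and let $J'$ be the piece of $M'$ containing $S_v$. Choose a finite cover $J^*$ of $J'$, fibering over the circle, in which an elevation $F$ of $S_v$ is homotopic to a fiber. Since $F$ is embedded, it is isotopic to a fiber. The other components of the preimage of $S$ in $J^*$ are $\pi_1$-injective and disjoint from $F$, and by normality they are not boundary parallel. They are therefore parallel to $F$; for both facts see \cite[\S3]{Wal}. So the preimage consists of $m_v\ge1$ fibers. Let $\varphi_v$ be $m_v$ times the class of the fibration.

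Let $\delta$ be an end at $v$ of an edge $e$, and let $T'\subset M'$ be the torus containing $c_e$. Take a loop $x$ in a boundary torus of $J^*$ that contains a curve of $\partial F$ lying over this end. Then $|\varphi_v(x)|$ is the geometric intersection number of $x$ with the preimage of $S$. This equals the geometric intersection number, in $T'$, of the projection of $x$ with $S\cap T'$. The last quantity is the same from either side of $T'$. So the heights are matched, and Proposition \ref{criterion} applies.
\end{proof}

\section{Finite covers of the pieces}\label{Sec-local}

In this section, we construct a finite cover of each $J_v$ with prescribed tori along $\partial S_v$. Assume that $S$ is orientable and normal in $M_H$, with $\chi(S)<0$. Fix a vertex $v$. Let $c_1,\dots,c_k$ be the boundary curves of $S_v$, where $k=0$ is allowed. They lie on distinct boundary cylinders $C_1,\dots,C_k$ of $X_v$. A statement holds for \emph{sufficiently divisible} $n$ if it holds for all positive multiples of some positive integer.

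\begin{proposition}\label{local}
Let $t_i$ be a deck transformation of $C_i$ of infinite order, for $i=1,\dots,k$. If $v$ is fibered, suppose that the $t_i$ are the restrictions of one translation of $X_v$. Then for sufficiently divisible $n$, the covering $X_v\to J_v$ factors through a finite cover $J'_v$ such that:
\begin{enumerate}
\item the $C_i$ project onto distinct boundary tori of $J'_v$, and these tori are the $C_i/\langle t_i^n\rangle$;
\item $S_v$ embeds in $J'_v$ as a norm minimizing surface.
\end{enumerate}
\end{proposition}

If $v$ is fibered and $\tau$ is the translation, take $J'_v=X_v/\langle\tau^n\rangle$. The compact surface $S_v$ embeds for large $n$. It is homotopic to a fiber, so it is norm minimizing by (D). The remainder of this section treats types (b) and (c).

\subsection{Ping-pong at the cusps}

The group $G_v$ acts discretely on a hyperbolic space, possibly with a kernel. In case (b) the space is $\mathbf H^3$. In case (c) it is $\mathbf H^2$, and the action comes from a finite-area hyperbolic structure on the base orbifold. In both cases, the boundary planes of the universal cover of $J_v$ correspond equivariantly to the cusp points at infinity.

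Choose a cusp point $p_i$ corresponding to $C_i$, with stabilizer $P_i\cong\Z^2$. The $p_i$ lie in distinct $H_v$-orbits, and $H_v\cap P_i=\langle c_i\rangle$. Represent $t_i$ by an element of $P_i$, again written $t_i$, and put
\[
L=\langle H_v,\,t_1^n,\dots,t_k^n\rangle .
\]

\begin{lemma}\label{pingpong}
The following holds for all large $n$. If $g\in L$ and $gp_i=p_j$, then $i=j$ and $g\in\langle c_i,t_i^n\rangle$.
\end{lemma}

\begin{proof}
Fix a $G_v$-invariant family of disjoint horoballs at the cusp points. For a cusp point $p$, project the sphere at infinity minus $p$ to the horosphere at $p$, and let $d_p$ be the resulting Euclidean metric. For distinct cusp points $p,q$ and any $x\ne p,q$ at infinity,
\begin{equation}\label{horoball}
d_p(q,x)\,d_q(p,x)\le1 .
\end{equation}
To see this, put $p=\infty$ with its horosphere at height $1$, and put $q=0$. The horoball at $q$ has diameter $D\le1$. Then $d_p(q,x)=|x|$. The inversion $x\mapsto Dx/|x|^2$ exchanges the two horoballs, so $d_q(p,x)=D/|x|$.

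Let $\Pi$ be the union of the $H_v$-orbits of the $p_i$. For $p=hp_i$ with $h\in H_v$, put $u_p=ht_i^nh^{-1}$. This is well defined because $c_i$ commutes with $t_i$. For large $n$ we have
\begin{equation}\label{far}
d_p(x,u_p^ay)\ge2\qquad\text{for all }p\in\Pi,\ \ x,y\in\Pi\setminus\{p\},\ \ a\ne0 .
\end{equation}
By equivariance it suffices to check this at each $p_i$. In case (b), $\Pi$ lies in the limit set of $H_v$. By (B), the set $\Pi\setminus\{p_i\}$ therefore lies in a strip parallel to the translation $c_i$, and $t_i$ translates across that strip. In case (c), $H_v$ is generated by a power of the regular fiber and acts trivially. So $\Pi\setminus\{p_i\}$ is a single point, and $t_i$ is a nontrivial translation of the line.

Now let $q_0,\dots,q_m\in\Pi$, with consecutive points distinct. Put $x_0=q_0$ and $x_l=u_{q_l}^{a_l}x_{l-1}$, where each $a_l\ne0$. We claim that for $l\ge1$,
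\begin{equation}\label{escape}
x_l\ne q_l\quad\text{and}\quad d_{q_l}\bigl(x_l,\Pi\setminus\{q_l\}\bigr)>1 .
\end{equation}
In particular $x_l\notin\Pi$. For $l=1$ the claim follows from \eqref{far}. Suppose it holds for $l$, and write $q=q_{l+1}$. Then $d_{q_l}(q,x_l)>1$, so $d_q(q_l,x_l)<1$ by \eqref{horoball}. Since $u_q$ is an isometry of $d_q$, the point $x_{l+1}$ is at distance less than $1$ from $u_q^{a_{l+1}}q_l$. That point is at distance at least $2$ from $\Pi\setminus\{q\}$, by \eqref{far}. This proves the claim.

Conjugation by $H_v$ permutes the $u_p$. So any $g\in L$ can be written as
\[
g=u_{q_m}^{a_m}\cdots u_{q_1}^{a_1}\,u_{q_0}^{a_0}\,h,\qquad h\in H_v,\quad q_0=hp_i,
\]
with consecutive $q_l$ distinct and $a_1,\dots,a_m\neq0$. We allow $a_0=0$. Then $gp_i=x_m$. If $gp_i=p_j$, then \eqref{escape} forces $m=0$, so $hp_i=p_j$. Hence $i=j$, $h\in\langle c_i\rangle$ and $u_{q_0}=t_i^n$.
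\end{proof}

\subsection{The cover}

By (A), there is a finite cover $J_0$ of $J_v$, covered by $X_v$, in which $S_v$ embeds. In case (b) we use (B) to arrange also that $\pi_1J_0$ retracts onto $H_v$. Both properties pass to every cover between $X_v$ and $J_0$.

Take $n$ so divisible that Lemma \ref{pingpong} applies and $L\le\pi_1J_0$. In the cover of $J_0$ corresponding to $L$, the surface $S_v$ is embedded. By the lemma, the $C_i$ project there to the distinct tori $C_i/\langle t_i^n\rangle$. The union of $S_v$ and these tori is compact, and $L$ is finitely generated. By (A), the union embeds in an intermediate finite cover $J'_v$ of $J_0$.

It remains to show that $S_v$ is norm minimizing in $J'_v$. In case (c), $\chi_-(S_v)=0$. In case (b), there is a retraction $r\colon J'_v\to S_v$, since $S_v$ is aspherical. Let $E$ be a norm minimizing surface in the class of $S_v$, with essential boundary and with no sphere or disk components. Join adjacent, oppositely oriented boundary curves of $E$ by annuli; this does not change $\chi_-$. Since $S_v$ has at most one curve on each boundary torus, we may then assume $\partial E=\partial S_v$.

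The map $r\colon(E,\partial E)\to(S_v,\partial S_v)$ has degree one. If $k>0$, this is seen on the boundary. If $k=0$, then $E$ and $S_v$ differ in homology by boundary tori, and these map to $S_v$ with degree zero because $\chi(S_v)<0$. So some component $E_0$ of $E$ maps with nonzero degree. It is closed if and only if $S_v$ is closed, and $H_1(E_0;\Q)\to H_1(S_v;\Q)$ is onto. Hence $\chi_-(E)\ge\chi_-(E_0)\ge\chi_-(S_v)$. Proposition \ref{local} is proved. \qed

\section{Virtual tautness}\label{Sec-taut}

In this section, we assemble the covers of the pieces into a cover of $M$. Theorem \ref{main} is deduced in the last subsection.

\begin{proposition}\label{taut}
Let $S\subset M_H$ be orientable and aspiral, and normal if $\chi(S)<0$. Then the immersion $S\to M$ lifts to an embedding in a finite cover of $M$, where $S$ is norm minimizing and has nonzero homology class.
\end{proposition}

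\subsection{Completing a semicover}

\begin{lemma}\label{descent}
Let $N\to M$ be a map from a connected manifold, and let $\hat N$ be an elevation to a regular finite cover $\hat M$. Let $\Delta$ be the stabilizer of $\hat N$ in the deck group. If $\hat N\to\hat M$ is injective, then $N\to M$ lifts to an injection $N\to\hat M/\Delta$.
\end{lemma}

\begin{proof}
The injection $\hat N\to\hat M$ is $\Delta$-equivariant, and $\hat N/\Delta=N$.
\end{proof}

A \emph{finite semicover} of $M$ is a connected manifold $N$ made from finitely many finite covers of pieces of $M$, called \emph{blocks}, by gluing some of their boundary tori in pairs. The covering projections are required to define a map $N\to M$ which is a local homeomorphism on the interior.

\begin{lemma}\label{completion}
The interior of a finite semicover $N$ lifts to an embedding in a finite cover of $M$.
\end{lemma}

\begin{proof}
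By (C), there is a finite-index normal subgroup of $\pi_1M$ whose intersection with each piece group lies in the group of every block over that piece. Let $M_1$ be the corresponding cover, and let $N_1$ be an elevation of $N$ to $M_1$. Each block of $N_1$ maps homeomorphically onto a piece of $M_1$.

Add disjoint copies of pieces of $M_1$ to $N_1$ until every piece occurs the same number $d$ of times. Over each decomposing torus of $M_1$ there are now $d$ copies of that torus on either side. Some are already glued in pairs. Glue the others in pairs, one from each side, in any way. The result is a $d$-sheeted cover of $M_1$, and one of its components $M_2$ contains the interior of $N_1$.

Let $\hat M$ be a regular finite cover of $M$ that covers $M_2$. A component of the preimage of $\operatorname{int}N_1$ in $\hat M$ is an embedded elevation of $\operatorname{int}N$. Apply Lemma \ref{descent}.
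\end{proof}

\subsection{Surfaces of negative Euler characteristic}

We prove Proposition \ref{taut} for $\chi(S)<0$. Co-orient $S$ in $M_H$, and choose matched heights $\varphi_v$ by Proposition \ref{criterion}.

\medskip\noindent\textbf{Step 1: choosing the tori.}
For each fibered $v$, choose a translation $\tau_v$ of $X_v$ toward the positive side of $S_v$. It restricts to an element $\tau_\delta\in A_e$ for each end $\delta$ at $v$ of an edge $e$. The height $\varphi_v$ is proportional to the class of the fibration of $X_v/\langle\tau_v\rangle$. So the positive rational number $|\varphi_v|_\delta(\tau_\delta)$ depends only on $v$. Replace the $\tau_v$ by positive powers so that this number is the same for all $v$.

Suppose that both ends $\delta,\bar\delta$ of $e$ are at fibered vertices. Then $\tau_\delta$ and $\tau_{\bar\delta}$ move $C_e$ in the same direction, and by the same amount because the heights are matched. They therefore differ by a torsion element of $A_e$. After raising all the $\tau_v$ to a common power, we have $\tau_\delta=\tau_{\bar\delta}$ for all such edges.

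If $e$ has an end $\delta$ at a fibered vertex, put $t_e=\tau_\delta$. Otherwise let $t_e$ be any element of $A_e$ of infinite order.

\medskip\noindent\textbf{Step 2: gluing.}
Apply Proposition \ref{local} at every vertex, with these $t_e$ and with one sufficiently divisible $n$. The two boundary tori belonging to the ends of $e$ are both $C_e/\langle t_e^n\rangle$. Gluing the $J'_v$ along these tori gives a finite semicover $N$. The embedded surfaces $S_v\subset J'_v$ fit together into an embedded lift of $S$ in the interior of $N$. By Lemma \ref{completion}, this interior embeds in a finite cover $M'$. The $J'_v$ are distinct pieces of $M'$, and $S$ meets $J'_v$ exactly in $S_v$.

\medskip\noindent\textbf{Step 3: the norm.}
Let $F\subset M'$ be a norm minimizing surface homologous to $S$. We may take $F$ to be incompressible, without spheres, and to meet the decomposing tori in essential curves. Then $\chi_-(F)$ is the sum of the $\chi_-(F\cap J)$ over the pieces $J$ of $M'$. The surface $F\cap J'_v$ represents $[S_v]\in H_2(J'_v,\partial J'_v)$, so
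\[
\chi_-(F)\ \ge\ \sum_v\chi_-(F\cap J'_v)\ \ge\ \sum_v\chi_-(S_v)\ =\ \chi_-(S).
\]
Thus $S$ is norm minimizing. Its class is nonzero because $\chi_-(S)>0$.

\subsection{Tori}

Now let $S$ be a torus. It is enough to embed $S$ as a nonseparating surface. The group $H$ is conjugate into the group of a piece, so it is separable in $\pi_1M$ by (A) and (C). Hence $S$ embeds in a finite cover $M_0$.

Suppose that $S$ separates $M_0$ into $U$ and $V$. Both are aspherical, and $S$ is null-homologous in each, so $H$ is a proper subgroup of $\pi_1U$ and of $\pi_1V$. By separability, there is a finite quotient of $\pi_1M_0$ in which the image of $H$ is a proper subgroup of the images of both groups. In the corresponding regular cover $\hat M$ of $M_0$, every component of the preimage of $U$ or $V$ has at least two boundary components. So the graph dual to the preimage of $S$ contains a cycle, and some elevation $\hat S$ is nonseparating.

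By Lemma \ref{descent}, $S$ embeds in $\hat M/\Delta$, where $\Delta$ is the stabilizer of $\hat S$. Its complement is the image of the connected set $\hat M\setminus\hat S$. Proposition \ref{taut} is proved. \qed

\subsection{The proof of Theorem \ref{main}}

The implication $(3)\Rightarrow(2)$ holds because a compact leaf is embedded. The implication $(2)\Rightarrow(1)$ is Proposition \ref{necessity} when $\chi(S)<0$, and is automatic when $\chi(S)=0$.

For $(1)\Rightarrow(3)$, embed $S$ in $M_H$, normally if $\chi(S)<0$. If $S$ is orientable, apply Proposition \ref{taut} and then (D).

Suppose that $S$ is nonorientable, and hence one-sided. Its orientation cover $S^*$ is the preimage of $S$ in a double cover of $M_H$, whose deck involution we call $\nu$. The surface $S^*$ is aspiral by Proposition \ref{criterion}, and it is normal if $S$ is. By the orientable case, the immersion $S^*\to S\to M$ lifts to an embedding in a finite cover $M'$, where $S^*$ is a nonseparating leaf of a co-oriented taut foliation.

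Cut $M'$ along $S^*$, and let $S_-$ and $S_+$ be the two boundary components. Glue each of them to itself by $\nu$. The result is a closed connected manifold $M''$. Near each surface $S_\pm/\nu$, the projection $M''\to M$ is a copy of the projection of a neighborhood of $S$ in $M_H$. So $M''$ is a finite cover of $M$. It inherits a foliation in which $S_+/\nu$ is a leaf, and this leaf is a lift of $S$.

To check tautness, consider a leaf and a closed transversal through it in $M'$. If the transversal misses $S^*$, it survives in $M''$. Otherwise the leaf meets a transverse arc $\gamma$ from $S_-$ to $S_+$. Follow $\gamma$, then a one-sided loop in $S_+/\nu$, then $\gamma$ backwards, then a one-sided loop in $S_-/\nu$. Each one-sided loop reverses the normal direction, so this closed path can be tilted to a closed transversal through the leaf. \qed

\section{Conclusions}\label{Sec-conclusions}

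The proof rests on the two cases of Proposition \ref{local}. At a virtual fiber, a single translation determines all the boundary tori of the cover. At any other JSJ subsurface, the tori can be chosen independently. An obstruction can therefore arise only around a cycle of virtual fibers, and the spirality character measures it. The virtual retraction in (B) was used only to bound the Thurston norm from below, so the equivalence of (1) and (2) needs neither that retraction nor (D).

\end{document}
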